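\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Uniform Factor-Balancedness in Arnoux--Rauzy Words]{A Short Proof of Uniform Factor-Balancedness in Arnoux--Rauzy Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bowley recently proved that an Arnoux--Rauzy word over any finite alphabet is uniformly factor-balanced exactly when its weak partial quotients are bounded. We give a short, self-contained proof, based on one explicit function that never increases under the Arnoux--Rauzy substitutions. For $d$ letters and weak partial quotients at most $h$, the proof gives the uniform balance constant $4hd^2$ and the letter-balance constant $8h(d-1)$. The previous letter-balance constant was exponential in $d$.
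\end{abstract}

\maketitle

\section{Introduction}

\textit{Arnoux--Rauzy words} \cite{AR} are analogues of Sturmian words over an alphabet $\A$ with $d\geq 2$ letters. They are built from the substitutions $\sigma_a$, $a\in\A$, given by
\[
\sigma_a(a):=a,\qquad \sigma_a(b):=ba\quad (b\neq a).
\]
A \textit{generating sequence} is a sequence $(a_n)_{n\geq0}$ in which every letter of $\A$ appears infinitely often. Put $\tau_n:=\sigma_{a_0}\circ\cdots\circ\sigma_{a_{n-1}}$, with $\tau_0$ the identity, and fix a letter $e$. Each word $\tau_n(e)$ is a prefix of the next, so these words converge to an infinite word. Any infinite word $\mathbf{x}$ with the same factors as this limit is called an Arnoux--Rauzy word generated by $(a_n)$. Its \textit{weak partial quotients} are the lengths of the \textit{runs} of $(a_n)$, that is, of the maximal blocks of equal consecutive terms.

Write $|u|_w$ for the number of occurrences of $w$ in $u$. The word $\mathbf{x}$ is \textit{uniformly factor-balanced with constant $C$}, where $C$ is a positive integer, if
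\begin{equation}\label{eq:balance}
\bigl||u|_w-|v|_w\bigr|\leq C
\end{equation}
for every finite word $w$ and every two factors $u,v$ of $\mathbf{x}$ with $|u|=|v|$. The purpose of this paper is to give a simple proof of the following theorem.

\begin{thm}[Bowley \cite{Bowley}]\label{thm:main}
Over every finite alphabet, the uniformly factor-balanced Arnoux--Rauzy words are precisely those whose weak partial quotients are bounded.
\end{thm}

\subsection{Conventions on words}
A \textit{factor} of a word is a finite string of consecutive letters in it, and $|u|$ is the length of $u$. Occurrences may overlap, and we identify an occurrence with its starting position. A suffix is \textit{proper} if it is not the whole word; it may be empty. We call $\mathbf{x}$ \textit{$C$-letter-balanced} if \eqref{eq:balance} holds whenever $w$ is a single letter.

A \textit{weight} is a function $f\colon\A\to\R$. It extends to finite words by summing over their letters. The \textit{values} of $f$ are the $d$ numbers $f(b)$, $b\in\A$.

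We use just one fact from the literature. An Arnoux--Rauzy word has $(d-1)n+1$ factors of length $n$ \cite{AR}, and so it is not eventually periodic.

\subsection{History and motivation}
Sturmian words are $1$-letter-balanced \cite{MH}, but Cassaigne, Ferenczi, and Zamboni found ternary Arnoux--Rauzy words that are not $C$-letter-balanced for any $C$ \cite{CFZ}. Berth\'e, Cassaigne, and Steiner showed that a ternary Arnoux--Rauzy word with weak partial quotients at most $h$ is $(2h+1)$-letter-balanced \cite{BCS}. For general $d$, Delecroix, Hejda, and Steiner proved letter-balancedness under the stronger assumption that every letter recurs in $(a_n)$ with bounded gaps \cite{DHS}. Their proof builds on norm estimates of Avila and Delecroix \cite{AD}. For the $d$-bonacci word, B\v{r}inda, Pelantov\'a, and Turek obtained a letter-balance constant linear in $d$ \cite{BPT}.

Balance on longer factors was studied for Sturmian words by Fagnot and Vuillon \cite{FV}. Espinoza, Popoli, and Stipulanti proved Theorem~\ref{thm:main} for $d\leq3$, showed that bounded weak partial quotients are necessary for every $d$, and asked about the general case \cite{EPS}. Bowley settled it in \cite{Bowley}.

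\subsection{Our methods}
Bowley's proof has two layers. The first is a proof of letter-balancedness by contradiction. It follows a growing set of letters through successive desubstitutions and controls their discrepancies with three recursively defined thresholds. The second is the passage from letters to arbitrary factors, which is imported from \cite{EPS}. We replace both layers with one direct estimate, and obtain the following.

\begin{thm}\label{thm:bound}
Let $\mathbf{x}$ be an Arnoux--Rauzy word on $d$ letters whose weak partial quotients are at most $h$. Then
\begin{enumerate}
\item $\mathbf{x}$ is $8h(d-1)$-letter-balanced;
\item $\mathbf{x}$ is uniformly factor-balanced with constant $4hd^2$.
\end{enumerate}
\end{thm}

\begin{rmk}
The letter-balance constant of \cite{Bowley} has order $(h+3)^{d-2}/d$. Ours is smaller for all $d\geq5$ and all $h$. For $d\leq4$ the earlier constants can be better (for $d=3$, Bowley's is $h+8$), and we do not recover them. By Proposition~\ref{prop:converse}, the linear dependence on $h$ in part (2) is optimal.
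\end{rmk}

As in \cite[\S4]{DHS} and \cite{BPT}, we bound the weight of a factor by the sum $\sum_n|f(\tau_n(a_n))|$, using a decomposition of Dumont--Thomas type \cite{DT}. In \cite{DHS} the terms of such a sum are shown to decay geometrically, which is where the bounded gaps are used. We prove no rate of decay. Instead we introduce the \textit{energy} of a weight, and show that the sum is controlled by a telescoping sum of energy losses. To our knowledge this energy is new. The resulting estimate is Lemma~\ref{lem:energy}, stated in \S\ref{sec:main} and proved in \S\ref{sec:energy}. It applies to a long factor $w$ as easily as to a letter, thanks to the description of the occurrences of $w$ in the next section.

\section{Desubstitution and block lengths}\label{sec:blocks}

We work with periodic approximations to $\mathbf{x}$, so that neither limiting frequencies nor boundary effects arise.

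\begin{ntn}\label{ntn}
Fix $N\geq0$. For $0\leq n\leq N$, let
\[
z_n:=\sigma_{a_n}\circ\cdots\circ\sigma_{a_{N-1}}(e),
\]
so that $z_N=e$ and $z_0=\tau_n(z_n)$. Let $\mathbf{z}_n$ be the two-sided periodic word $\cdots z_nz_nz_n\cdots$. Then $\mathbf{z}_0$, indexed by $\Z$, is divided into \textit{$n$-blocks}: each letter $b$ of $\mathbf{z}_n$ contributes a block $\tau_n(b)$, with \textit{label} $b$ and length $\ell_n(b):=|\tau_n(b)|$.

Let $K_n\subset\Z$ be the set of positions at which an $n$-block starts. For a word $w$, let $O_n(w)$ be the set of positions in $K_n$ from which the labels of the next $|w|$ $n$-blocks spell $w$. In particular, $O_0(w)$ is the set of occurrences of $w$ in $\mathbf{z}_0$.
\end{ntn}

The next lemma is a periodic version of the description of occurrences and return words due to Justin and Vuillon \cite{JV}. Its proof is the usual desubstitution, as in \cite{BCS}.

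\begin{lem}\label{lem:occ}
If $O_n(w)$ is nonempty, then it is a translate of $K_m$ for some $m$ with $n\leq m\leq N$.
\end{lem}

\begin{proof}
We use downward induction on $n$. If $w$ is empty, or if $n=N$ (so that all labels are $e$), then $O_n(w)=K_n$. Otherwise put $a=a_n$. The word $\mathbf{z}_n$ is a concatenation of the pieces $\sigma_a(b)$, and these pieces end exactly at the letters $a$. In particular, every other letter of $\mathbf{z}_n$ stands between two $a$'s. So $O_n(wa)=O_n(w)$ if $w$ does not end with $a$, and $O_n(aw)=O_n(w)-\ell_n(a)$ if $w$ does not start with $a$. We may therefore assume that $w$ starts and ends with $a$.

Cutting $w$ after each $a$ gives $w=a\sigma_a(w')$ for a unique word $w'$. Since these are also the places where the pieces of $\mathbf{z}_n$ end, we have $O_n(w)+\ell_n(a)=O_{n+1}(w')$. The inductive hypothesis applies to this set.
\end{proof}

We also need a triangle inequality for block lengths, which is a weak form of \cite[Lemma~4]{DHS}. The definition of $\tau_n$ gives
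\begin{equation}\label{eq:tau}
\tau_{n+1}(a_n)=\tau_n(a_n),\qquad \tau_{n+1}(b)=\tau_n(b)\,\tau_n(a_n)\quad(b\neq a_n).
\end{equation}

\begin{obs}\label{obs:triangle}
For all letters $a,b,c$ with $a\neq b$, we have $\ell_n(c)\leq\ell_n(a)+\ell_n(b)$. This is clear for $n=0$. In passing from $n$ to $n+1$, by \eqref{eq:tau}, the left side grows by at most $\ell_n(a_n)$ and the right side by at least that much.
\end{obs}

\section{Proofs of the main theorems}\label{sec:main}

For a weight $f$, put $\mu(f):=\min_{b\in\A}|f(b)|$, and define the \textit{energy} of $f$ by
\[
E(f):=\sum_{\{b,c\}\subset\A}|f(b)-f(c)|\;-\;\sum_{b\in\A}|f(b)|\;+\;\mu(f).
\]
The first sum is over unordered pairs of distinct letters. Given a letter $a$, let $P_a(f)$ be the part of that sum coming from pairs that avoid $a$. Then
\begin{equation}\label{eq:split}
E(f)=P_a(f)+\sum_{b\neq a}\bigl(|f(b)-f(a)|-|f(b)|\bigr)-|f(a)|+\mu(f).
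\end{equation}
It follows that
\begin{gather}
E(f)\leq P_a(f)+(d-1)|f(a)|,\label{eq:upper}\\
E(f)=P_a(f)\geq0\quad\text{if } f(a)=0.\label{eq:lower}
\end{gather}

\begin{lem}[Energy Lemma]\label{lem:energy}
Suppose that the runs of $(a_n)$ have length at most $h$. Let $0\leq m\leq N$, and let $f$ be a weight with $f(z_m)=0$. Then every factor $u$ of $\mathbf{z}_m$ satisfies
\[
|f(u)|\leq 4h\,E(f).
\]
\end{lem}

The proof is in \S\ref{sec:energy}. We first deduce the theorems, by applying the lemma to two weights.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $u,v$ be factors of $\mathbf{x}$ of equal length. Choose $N$ so large that both are factors of $z_0=\tau_N(e)$.

(1) Fix a letter $a$ and put $\theta=|z_0|_a/|z_0|$. Define $f(a)=1-\theta$ and $f(b)=-\theta$ for $b\neq a$. Then $f(z_0)=0$, and $E(f)\leq d-1$ by \eqref{eq:upper}. Lemma~\ref{lem:energy} gives
\[
\bigl||u|_a-|v|_a\bigr|=|f(u)-f(v)|\leq 8h(d-1).
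\]

(2) Fix a word $w$. We may assume that $1\leq|w|\leq|u|$ and that $w$ occurs in $z_0$, since otherwise $|u|_w=|v|_w$. By Lemma~\ref{lem:occ}, $O_0(w)$ is a translate of some $K_m$. Hence each of $|u|_w$ and $|v|_w$ is the number of points of $K_m$ in an interval of $L:=|u|-|w|+1$ consecutive integers.

To count these points, put
\[
\theta=|z_m|/|z_0|,\qquad f(b)=1-\theta\,\ell_m(b)\quad(b\in\A).
\]
Then $f(z_m)=|z_m|-\theta|z_0|=0$. Choose a letter $a$ with $\ell_m(a)$ minimal. Since $1/\theta$ is the average length of the $m$-blocks in $z_0$, we have $0<\theta\ell_m(a)\leq1$, so $|f(a)|\leq1$. For $b,c\neq a$, Observation~\ref{obs:triangle} gives
\[
|f(b)-f(c)|=\theta\,|\ell_m(b)-\ell_m(c)|\leq\theta\ell_m(a)\leq1.
\]
By \eqref{eq:upper}, $E(f)\leq\binom{d-1}{2}+(d-1)=\binom d2$. Set $B=2hd(d-1)$. Lemma~\ref{lem:energy} now says that if $k\geq0$ consecutive $m$-blocks have total length $M$, then $|k-\theta M|\leq B$.

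Suppose an interval of $L$ integers contains exactly $r$ points of $K_m$. It is covered by $r+1$ consecutive $m$-blocks, so $\theta L\leq r+1+B$. If $r\geq1$, it contains $r-1$ consecutive $m$-blocks, so $\theta L\geq r-1-B$; for $r=0$ this bound is trivial. Thus $|u|_w$ and $|v|_w$ are both within $B+1$ of $\theta L$, and they differ by at most $2B+2\leq4hd^2$.
\end{proof}

The converse implication is due to \cite{EPS}. We include a direct proof, which starts from the known fact that long runs produce high powers (see \cite[\S6.3]{GJ}).

\begin{prop}\label{prop:converse}
If an Arnoux--Rauzy word $\mathbf{x}=x_1x_2\cdots$ is uniformly factor-balanced with constant $C$, then its weak partial quotients are at most $3C+2$.
\end{prop}

\begin{proof}
Put $j=C+1\geq2$, and suppose that $a_n=\cdots=a_{n+k-1}\neq a_{n+k}$ with $k\geq3j$. Let $s=\tau_n(a_n)$ and $p=|s|$. By \eqref{eq:tau}, the word $\tau_{n+k+1}(e)$ ends with $\tau_{n+k}(a_{n+k})=\tau_n(a_{n+k})s^k$. So $u=s^{3j}$ is a factor of $\mathbf{x}$. It contains $w=s^{2j}$ at least $j+1$ times.

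Since $\mathbf{x}$ is not eventually periodic, there is an $i>jp$ with $x_i\neq x_{i+p}$. The factor $v=x_{i-jp}\cdots x_{i+2jp-1}$ has the same length as $u$. Every window of length $2jp$ in $v$ covers both positions $i$ and $i+p$, so none has period $p$. Hence $|v|_w=0$, and $|u|_w-|v|_w>C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorem~\ref{thm:bound}(2) with Proposition~\ref{prop:converse}.
\end{proof}

\section{Proof of the Energy Lemma}\label{sec:energy}

\subsection{Outline}
After shifting the generating sequence, we may assume that $m=0$. Define
\[
f_n:=f\circ\tau_n\quad(0\leq n\leq N),\qquad \delta_n:=f_n(a_n),\quad \Delta_n:=E(f_n)-E(f_{n+1})\quad(0\leq n<N),
\]
and put $\Delta_N:=0$. By \eqref{eq:tau},
\begin{equation}\label{eq:rec}
f_{n+1}(a_n)=\delta_n,\qquad f_{n+1}(b)=f_n(b)+\delta_n\quad(b\neq a_n).
\end{equation}
In particular, $\delta_n$ is constant along each run. Since $f_N(e)=f(z_0)=0$, \eqref{eq:lower} gives $E(f_N)\geq0$, and so
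\begin{equation}\label{eq:total}
\sum_{n=0}^{N}\Delta_n\leq E(f).
\end{equation}

The proof consists of three claims. The first says that energy is lost unless $|\delta_n|$ is the smallest absolute value in sight. The second says that each change of letter forces a loss comparable to $|\delta_n|$. Together they bound $\sum_n|\delta_n|$, and the third passes from this sum to arbitrary factors.

\subsection{One substitution}

\begin{claim}\label{claim:step}
Let $0\leq n<N$. Then $\Delta_n\geq|\delta_n|-|t|$ for every value $t$ of $f_n$ or of $f_{n+1}$. In particular, $\Delta_n\geq0$.
\end{claim}

\begin{proof}
Apply \eqref{eq:split} with $a=a_n$ to $f_n$ and to $f_{n+1}$. By \eqref{eq:rec}, these two weights have the same $P_a$ and the same value at $a$. Therefore
\[
\Delta_n=\sum_{b\neq a_n}\bigl(|f_n(b)-\delta_n|+|f_n(b)+\delta_n|-2|f_n(b)|\bigr)+\mu(f_n)-\mu(f_{n+1}).
\]
Since $|\alpha-\beta|+|\alpha+\beta|=2\max\{|\alpha|,|\beta|\}$ for real $\alpha,\beta$, the summand equals $2\max\{|\delta_n|-|f_n(b)|,0\}$. The sum is thus at least $2(|\delta_n|-\mu(f_n))$; if $\mu(f_n)$ is attained at $a_n$, this lower bound is just $0$. Hence
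\[
\Delta_n\geq\bigl(|\delta_n|-\mu(f_n)\bigr)+\bigl(|\delta_n|-\mu(f_{n+1})\bigr).
\]
Both terms are nonnegative, because $\delta_n$ is a value of both weights. So $\Delta_n$ is at least each of them, which proves the claim.
\end{proof}

\subsection{One change of letter}

\begin{claim}\label{claim:run}
If $n$ is the last index of a run of the finite sequence $a_0,\dots,a_{N-1}$, then $|\delta_n|\leq2(\Delta_n+\Delta_{n+1})$.
\end{claim}

\begin{proof}
If $n=N-1$, apply Claim~\ref{claim:step} with $t=f_N(e)=0$. Otherwise $a_n\neq a_{n+1}$. Write $\alpha=\delta_n$ and $\beta=\delta_{n+1}$. Both are values of $f_{n+1}$, and \eqref{eq:rec} gives
\[
f_n(a_{n+1})=\beta-\alpha,\qquad f_{n+2}(a_n)=\beta+\alpha.
\]
Claim~\ref{claim:step} therefore yields
\begin{align*}
|\alpha|-|\beta|&\leq\Delta_n, & |\alpha|-|\beta-\alpha|&\leq\Delta_n,\\
|\beta|-|\alpha|&\leq\Delta_{n+1}, & |\beta|-|\beta+\alpha|&\leq\Delta_{n+1}.
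\end{align*}
Put $S=\Delta_n+\Delta_{n+1}$. The top right inequality gives $|\alpha|\leq S+|\beta-\alpha|$. Adding the top left and bottom right ones gives $|\alpha|\leq S+|\beta+\alpha|$. One of $|\beta-\alpha|$ and $|\beta+\alpha|$ equals $\bigl||\beta|-|\alpha|\bigr|$, which is at most $S$ by the left column. Hence $|\alpha|\leq2S$.
\end{proof}

Each run has at most $h$ terms, and $\delta_n$ is constant on it. Summing Claim~\ref{claim:run} over the runs and using \eqref{eq:total}, we obtain
\begin{equation}\label{eq:sum}
\sum_{n=0}^{N-1}|\delta_n|\leq 2h\sum_{n=0}^{N-1}(\Delta_n+\Delta_{n+1})\leq4h\,E(f).
\end{equation}
This is the only use of the bound $h$.

\subsection{From blocks to factors}

\begin{claim}\label{claim:suffix}
Let $0\leq n\leq N$ and $b\in\A$. Every proper suffix $s$ of $\tau_n(b)$ satisfies $f(s)=\sum_{k\in I}\delta_k$ for some $I\subset\{0,\dots,n-1\}$.
\end{claim}

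\begin{proof}
For $n=0$ the suffix is empty. By \eqref{eq:tau}, a proper suffix of $\tau_{n+1}(b)$ is either a proper suffix of $\tau_n(a_n)$, or a proper suffix of $\tau_n(b)$ followed by $\tau_n(a_n)$. Since $f(\tau_n(a_n))=\delta_n$, the claim follows by induction.
\end{proof}

Finally, let $u$ be a factor of $\mathbf{z}_0$. Extending an occurrence of $u$ to the end of a copy of $z_0$, we can write $us=s'(z_0)^k$, where $k\geq0$ and $s,s'$ are proper suffixes of $z_0=\tau_N(e)$. As $f(z_0)=0$, we have $f(u)=f(s')-f(s)$. By Claim~\ref{claim:suffix}, this is a combination of $\delta_0,\dots,\delta_{N-1}$ with coefficients in $\{-1,0,1\}$. Now \eqref{eq:sum} gives $|f(u)|\leq4hE(f)$, which proves Lemma~\ref{lem:energy}. \qed

\section{Directions for further work}

If the largest weak partial quotient of $\mathbf{x}$ is $h$, then Theorem~\ref{thm:bound} and Proposition~\ref{prop:converse} place its best uniform balance constant between $(h-2)/3$ and $4hd^2$. We do not know the true dependence on $d$.

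Claims~\ref{claim:step} and~\ref{claim:run} hold for every generating sequence. So the sum of $|\delta_n|$, taken once per run, is always at most $4E(f)$. Quantitative information about the tail of this sum could give criteria for letter-balancedness when the weak partial quotients are unbounded, a problem raised in \cite{Bowley}.

\end{document}
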